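\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\Rc}{\check R}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
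\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Blocks of PI Sklyanin--Cherednik algebras]
{Rigidity of orders and the blocks\\ of PI Sklyanin--Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Cohen--Macaulay order in characteristic zero that is regular in codimension two, for instance a Noetherian PI Artin--Schelter regular algebra. We prove that every derivation of its center that is tangent to the ramification divisor extends to $A$. Hence Poisson order structures exist automatically, and the representation theory of $A$ is constant in equisingular families of centers. We apply this to the Sklyanin--Cherednik algebras, which govern the $L$-operators of the Baxter--Belavin elliptic $R$-matrix in every rank. For a general elliptic curve and a torsion parameter satisfying a coprimality condition, we show that each block with nonzero quantum determinant is isomorphic to a block of the trigonometric limit. For the higher rank analogs of the 4-dimensional Sklyanin algebra, these are the blocks of the De Concini--Kac quantum group $U_q(\mathfrak{sl}_m)$ at a root of unity.
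\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Overview of Sklyanin--Cherednik algebras and results in the paper}

Sklyanin \cite{Sk} introduced his 4-dimensional algebras in order to solve the equation $RLL=LLR$ for Baxter's elliptic $R$-matrix. Cherednik \cite{Ch} extended the construction to Belavin's $R$-matrix \cite{Be} of any rank $m$. The $L$-operators of degree $d$ are the modules over a quadratic algebra with $dm^2$ generators, which we call a \emph{Sklyanin--Cherednik algebra}. Sklyanin's case is $m=2$, $d=1$.

At torsion parameters, Walton, Wang and Yakimov \cite{WWY} classified the irreducible representations of the 4-dimensional algebras. They used a specialization argument to make these algebras Poisson orders in the sense of Brown and Gordon \cite{BG}, and they treated the singular points of the center with fat point modules. They also observed that the resulting dimensions are those that occur for $U_q(\mathfrak{sl}_2)$. Their work raises two questions.

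\smallbreak
(A) Which PI algebras are Poisson orders, and for which brackets on their centers?

\smallbreak
(B) Do elliptic algebras at torsion points have the same representation theory as quantum groups at roots of unity?

\smallbreak
We answer (A) for all orders that are Cohen--Macaulay and regular in codimension two. The answer shows that Hamiltonian vector fields have no special role in the Brown--Gordon theorem. This leads to (B), because we may now flow along vector fields that change the elliptic curve, all the way to its degeneration.

\subsection{Derivations, Poisson orders and equisingular families}

Call an order $A$ with center $Z$ \emph{admissible} if it is a Cohen--Macaulay $Z$-module and $A_\pp$ has global dimension $\hgt\pp$ whenever $\hgt\pp\le2$. This includes all Noetherian PI Artin--Schelter regular algebras, and all prime affine homologically homogeneous algebras \cite{SZ,SV}. A height one prime of $Z$ is \emph{ramified} if $A$ is not Azumaya there. A derivation of $Z$ is \emph{logarithmic} if it preserves every ramified prime.

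\begin{theorem}\label{t1}
\textnormal{[Theorems \ref{lift} and \ref{flow}, Corollary \ref{pois}]}
Let $A$ be an admissible order over an excellent normal domain $Z\supset\mathbb Q$.
\begin{enumerate}
\item A derivation of $Z$ extends to $A$ if and only if it is logarithmic.
\item A Poisson bracket on $Z$ comes from a Poisson order structure on $A$ if and only if the ramified primes are Poisson ideals.
\item For a sheaf of admissible orders on a complex space, the isomorphism class of the stalk is constant along the flow of every logarithmic vector field.
\end{enumerate}
\end{theorem}

If $A$ is Azumaya in codimension one, as the PI 4-dimensional Sklyanin algebras are, then the conditions in (1) and (2) are empty.

\subsection{On irreducible representations of PI Sklyanin--Cherednik algebras}

The base field in the rest of the introduction is $\CC$.

\begin{hypothesis}[$m,d,N,\ell,\kappa,\zeta$]\label{hyp}
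Fix $m\ge2$ and $d\ge1$, and put $N=dm$. Let $\ell>1$ be prime to $2N$, let $\kappa$ be a primitive $\ell$-th root of unity, and put $\zeta=\kappa^m$.
\end{hypothesis}

For $t$ in the unit disc $\DD$, put $p=t^{2m}$. Let $E_t=\CC^\times/p^{\ZZ}$ for $t\neq0$, and $E_0=\CC^\times$. Every elliptic curve with a point of order $\ell$ is isomorphic to some $(E_t,\zeta)$. Denote by $S_t$ the corresponding Sklyanin--Cherednik algebra (Definition \ref{defS}), so that $S_0$ is the trigonometric limit.

The algebra $S_t$ is generated by the coefficients of an $m\times m$ matrix $L(w)$. Two generating functions of central elements are attached to it: the quantum determinant $\Delta(z)$, where $z=w^m$, and an $m\times m$ \emph{Frobenius matrix} $\cL(w)$. Let $Y_t$ be the variety of numerical pairs $(\cL,\Delta)$ such that
\begin{equation}\label{norm}
\det\cL(w)=\Nm\Delta(z):=\prod_{a\in\ZZ/\ell}\Delta(\zeta^az).
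\end{equation}

\begin{theorem}\label{t2}
\textnormal{[Proposition \ref{free}, Theorem \ref{center}]}
There is an open set $\DD'\subset\DD$ that contains $0$, has discrete complement, and has the following property. For $0\ne t\in\DD'$, the algebra $S_t$ is a Noetherian Artin--Schelter regular domain of PI degree $\ell^{N(m-1)/2}$. Its center is $\CC[Y_t]$, and its Azumaya locus is the smooth locus of $Y_t$.
\end{theorem}

Let $Y_t^\circ\subset Y_t$ be the locus $\Delta\not\equiv0$ if $t\ne0$, and the locus $\Delta(0)\neq0$ if $t=0$. At a point $y\in Y_t^\circ$, the function $\Delta$ has $N$ zeros on $E_t$. Let $O_1,\dots,O_r$ be the $\langle\zeta\rangle$-orbits that contain them. Write $\nu_i$ for the cyclic sequence of multiplicities of $\Delta$ along $O_i$. Write $\lambda_i$ for the partition formed by the Smith exponents of $\cL$ at a point $w$ with $w^m\in O_i$. The multiset $\{(\lambda_i,\nu_i)\}$ is the \emph{type} of $y$. It satisfies
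\begin{equation}\label{types}
|\lambda_i|=|\nu_i|=:c_i>0,\qquad \textstyle\sum_i c_i=N,\qquad \lambda_i\text{ has at most $m$ parts}.
\end{equation}

By the \emph{block} at $y$ we mean the completion $\widehat S_{t,y}$ of $S_t$ at the central maximal ideal $\mm_y$. Our main result is the following.

\begin{theorem}\label{t3}
\textnormal{[Sections \ref{sblocks} and \ref{sqg}]}
Let $t,t'\in\DD'$, the value $0$ being allowed.
\begin{enumerate}
\item Every type \eqref{types} occurs in $Y_t^\circ$. If $y\in Y_t^\circ$ and $y'\in Y_{t'}^\circ$ have the same type, then
\[
\widehat S_{t,y}\cong\widehat S_{t',y'}\qquad\text{and}\qquad S_t/\mm_yS_t\cong S_{t'}/\mm_{y'}S_{t'}.
\]
\item Let $d=1$, and let $U$ be the simply connected De Concini--Kac form of $U_q(\mathfrak{sl}_m)$, where $q^\ell=1$ and $q^2=\zeta$. For every $y\in Y_t^\circ$ there is a central character $\chi$ of $U$ such that
\[
\widehat S_{t,y}\cong\widehat U_\chi[[x]]\qquad\text{and}\qquad S_t/\mm_yS_t\cong U/\mm_\chi U.
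\]
Every $\chi$ occurs. The $\lambda_i$ are the Jordan types of the element of $SL_m$ attached to $\chi$.
\end{enumerate}
\end{theorem}

So the dimensions of the irreducible representations, their extensions and their projective covers agree in the elliptic and trigonometric cases.

\begin{remark}
For $d=1$, the known theory of $U$ now applies to $S_t$. If $r=1$ and $\lambda_1=(1^m)$, then the irreducible representations over $y$ have the dimensions of the simple modules in a linkage class of the small quantum group. For $m=2$ these are the dimensions $k+1$ and $\ell-k-1$ found in \cite{WWY}. For $\ell>m$, Tanisaki \cite{T1,T2} describes the regular unipotent blocks of $U$ by exotic sheaves near Springer fibers and proves Lusztig's multiplicity formula for them. This description therefore holds for the corresponding elliptic blocks.
\end{remark}

\begin{remark}
Consider a finite-dimensional meromorphic $L$-operator that is generically invertible and has the quasi-periodicity \eqref{quasi} up to a factor $cz^k$. After multiplication by a scalar theta function, it becomes an $S_t$-module with $\Delta\not\equiv0$, for any large $d$. Thus Theorem \ref{t3} covers all such irreducible $L$-operators when $\ell$ is prime to $2m$ and $t$ lies outside a countable set.

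We do not describe the non-Azumaya blocks with $\Delta\equiv0$, and we do not decide whether $\DD'=\DD$.
\end{remark}

Several ingredients have earlier sources. Theorem \ref{t1}(1) is classical for Azumaya algebras \cite{BK}, and our depth argument is in the spirit of Schlessinger \cite{Sc}. Transporting fibers along lifted vector fields is the idea of De Concini--Kac--Procesi \cite{DKP} and Brown--Gordon \cite{BG}. The Frobenius matrix is due to Tarasov \cite{Ta} in the trigonometric case, and its elliptic counterparts were found by Belavin--Jimbo \cite{BJ} and Yang--Belavin--Sasaki \cite{YBS}. We construct it again because we need it uniformly in $t$. For $m=2$, $d=1$ and every curve, Theorem \ref{t2} is due to Smith--Stafford \cite{SS}, Smith--Tate \cite{ST} and Walton--Wang--Yakimov \cite{WWY}. Hilbert series of the Feigin--Odesskii elliptic algebras at non-torsion parameters were determined in \cite{CKS}.

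\section{Derivations of orders and Poisson orders}

\subsection{Extending derivations}
In this subsection $Z\supset\mathbb Q$ is an excellent normal domain, and $A$ is an admissible $Z$-order in a central simple algebra over the fraction field of $Z$. The reduced trace gives a splitting $A=Z\oplus A^0$, so $Z$ and $A^0$ are Cohen--Macaulay.

We use the following structure theorem. Let $\hgt\pp\le2$, and let $R$ be the completed strict henselization of $Z_\pp$. Then $A\otimes_ZR$ is Morita equivalent over $R$ to a crossed product $T*_cG$. Here $T$ is a complete regular local ring, $G$ is a finite group acting faithfully with $T^G=R$, and the cocycle $c$ takes values in roots of unity. In height one this is the structure theory of hereditary orders. In height two it is \cite[Theorem 5.6]{RV}; the reflexive Morita equivalence given there is an ordinary one, because reflexive modules are projective in global dimension two. See also \cite{FIOS}.

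\begin{theorem}\label{lift}
A derivation $\delta$ of $Z$ extends to $A$ if and only if it is logarithmic.
\end{theorem}

\begin{proof}
Suppose that $D$ extends $\delta$. Let $\pp$ be ramified, with uniformizer $\varpi$. The radical $J$ of $A_\pp$ satisfies $J^e=\varpi A_\pp$ for some $e\ge2$. Hence $\delta\varpi\in D(J^e)\subset J$, and $\delta$ preserves $\pp$.

Conversely, let $\delta$ be logarithmic. Let $M$ be the $Z$-module of pairs $(D,z)$, where $z\in Z$ and $D$ is a derivation of $A$ with $D|_Z=z\delta$. Choose a presentation of the $Z$-algebra $A$ with $a$ generators and $b$ relations. Recording $z$ and the values of $D$ on the generators identifies $M$ with the kernel of a $Z$-linear map $Z\oplus A^a\to A^b$. So $M$ is reflexive, and its formation commutes with any flat base change to which $\delta$ is extended. There is an exact sequence
\begin{equation}\label{seq}
0\to\Der_Z(A)\to M\to I\to0,
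\end{equation}
where $I$ is an ideal of $Z$. We must show that $I=Z$.

\smallbreak
\emph{Step 1: no prime of height $\le2$ contains $I$.}
Take $R,T,G$ as above. The derivation $\delta$ extends to $R$, and then $G$-equivariantly to the fraction field of $T$. We claim that it preserves $T$. By normality, this can be checked over each height one prime $\mathfrak q$ of $R$. It is clear where $T/R$ is \'etale. Otherwise the fiber of $T*_cG$ at $\mathfrak q$ has a nonzero nilpotent ideal, so $\mathfrak q$ lies over a ramified prime of $Z$. In characteristic zero, the minimal primes over a $\delta$-stable ideal are $\delta$-stable. Thus $\delta\varpi/\varpi\in R_{\mathfrak q}$ for a uniformizer $\varpi$. \'Etale locally, $T$ is obtained by adjoining $\varpi^{1/e}$, and
\[
\delta(\varpi^{1/e})=\frac{\delta\varpi}{e\varpi}\,\varpi^{1/e}.
\]
This proves the claim.

Now $\delta$ extends to $T*_cG$ by killing $G$, and then entrywise to a derivation $D$ of any matrix ring over $T*_cG$. The algebra $A\otimes R$ is the corner of such a matrix ring at an idempotent $\mathsf e$, and $x\mapsto\mathsf eD(x)\mathsf e$ is a derivation of it that extends $\delta$. Hence $IR=R$.

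\smallbreak
\emph{Step 2: $\Der_Z(A)\cong A^0$.}
By the Skolem--Noether theorem, we must show that a traceless element $x$ of the central simple algebra with $[x,A]\subset A$ lies in $A$. Since $A$ is reflexive, we may pass to $R$ at a height one prime. There $A$ is a hereditary order in a matrix algebra, and we may assume that it contains the diagonal matrix units $\mathsf e_i$. For $i\ne j$ we have $\mathsf e_ix\mathsf e_j=\mathsf e_i[\mathsf e_i,x]\mathsf e_j\in A$. So we may assume that $x$ is diagonal. Then $x_{ii}-x_{jj}$ preserves the fractional ideal $\mathsf e_iA\mathsf e_j$, so it lies in $R$. As $x$ is traceless, $x\in A$.

\smallbreak
\emph{Step 3.}
Suppose that $\pp$ is a minimal prime over $I$. Then $\hgt\pp\ge3$, so $A^0_\pp$ has depth $\ge3$ and $M_\pp$ has depth $\ge2$. By \eqref{seq}, $I_\pp$ has depth $\ge2$. But $Z_\pp/I_\pp$ is nonzero of finite length, so $I_\pp$ has depth $1$. This is a contradiction.
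\end{proof}

Recall from \cite{BG} that a \emph{Poisson order} structure over a Poisson bracket on $Z$ is a linear map $z\mapsto\partial_z\in\Der(A)$ with $\partial_z|_Z=\{z,\cdot\}$. Applying Theorem \ref{lift} to the Hamiltonian derivations of a basis of $Z$ gives the next result.

\begin{corollary}\label{pois}
A Poisson bracket on $Z$ comes from a Poisson order structure on $A$ if and only if every ramified prime is a Poisson ideal. \qed
\end{corollary}

\subsection{The Brown--Gordon theorem without a Poisson structure}

\begin{theorem}\label{flow}
Let $\cA$ be a coherent sheaf of algebras on a normal complex space $Y$, such that each $\cA_y$ is an admissible $\mathcal O_{Y,y}$-order. Let $\delta$ be a logarithmic vector field on $Y$. If $y$ and $y'$ lie on an integral curve of $\delta$, then the isomorphism $\mathcal O_{Y,y}\cong\mathcal O_{Y,y'}$ given by the flow extends to an isomorphism $\cA_y\cong\cA_{y'}$.
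\end{theorem}

\begin{proof}
It suffices to treat small times. Analytic local rings are excellent, so $\delta$ extends to a derivation $D$ of $\cA_y$, and hence of $\cA$ near $y$. Let $\phi$ be the flow, defined near $(y,0)\in Y\times\CC$, and let $s$ be the time. Then $\nabla(h\otimes a)=\partial_sh\otimes a+h\otimes Da$ is a derivation of $\phi^*\cA$.

Choose module generators $a_i$ of $\cA$ near $y$. By solving a linear differential equation in $s$, we obtain sections $b_i$ of $\phi^*\cA$ with $\nabla b_i=0$ and $b_i|_{s=0}=a_i$. A germ that is killed by $\nabla$ and divisible by $s$ is divisible by every power of $s$, so it is zero. Hence the $b_i$ satisfy all linear and multiplicative relations that the $a_i$ satisfy over $\mathcal O_{Y,y}$.

We get a homomorphism of algebras $\mathrm{pr}_Y^*\cA\to\phi^*\cA$ near $(y,0)$. It is bijective modulo $s$, and $s$ is a nonzerodivisor on the target. So it is an isomorphism near $(y,0)$. Restricting it to a fixed small value of $s$ proves the theorem.
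\end{proof}

\section{Preliminary results on the Sklyanin--Cherednik algebras $S_t$}

\subsection{The $R$-matrix}
Let $t\ne0$ for the moment. Put $\vartheta(x)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x)$. Kronecker's function is
\begin{equation}\label{kron}
F(x,a)=\prod_{j\ge1}(1-p^j)^2\,\frac{\vartheta(xa)}{\vartheta(x)\vartheta(a)}=\sum_{s\in\ZZ}\frac{x^s}{1-ap^s},
\end{equation}
where the series converges for $|p|<|x|<1$. It is symmetric, and
\[
F(px,a)=a^{-1}F(x,a),\qquad F(x^{-1},a^{-1})=-F(x,a),\qquad F(a^{-1},a)=0.
\]
Shibukawa and Ueno \cite{SU} proved that the operator
\[
(\sigma(z)\varphi)(x,y)=F(x/y,z)\,\varphi(x,y)-F(x/y,\zeta)\,\varphi(y,x)
\]
on meromorphic functions satisfies the braid relation
\[
\sigma_1(z)\sigma_2(zz')\sigma_1(z')=\sigma_2(z')\sigma_1(zz')\sigma_2(z).
\]
Here the subscript $i$ refers to the positions $i$ and $i+1$.

\begin{notation}[$V,\sa,\sfb,P,\langle i\rangle$]
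Let $V$ be the space of holomorphic functions on $\CC^\times$ with $\psi(px)=t^{-m^2}x^{-m}\psi(x)$. It has the basis $e_i=\sum_{n\equiv i}t^{n^2}x^n$, $i\in\ZZ/m$, by which we identify it with $\CC^m$. Put $\epsilon=e^{2\pi\sqrt{-1}/m}$ and
\[
(\sa\psi)(x)=\psi(\epsilon x),\qquad(\sfb\psi)(x)=tx\,\psi(t^2x).
\]
Thus $\sa e_i=\epsilon^ie_i$ and $\sfb e_i=e_{i+1}$. We write $P$ for the flip, $\Sym^k\subset V^{\otimes k}$ for the symmetric tensors, and $\langle i\rangle\in\{0,\dots,m-1\}$ for the residue of $i$.
\end{notation}

Following Felder and Pasquier \cite{FP}, we realize Belavin's $R$-matrix on $V\otimes V$ as
\begin{equation}\label{R}
(\Rc(w)\psi)(x,y)=F\Big(\frac x{\kappa wy},w^m\Big)\psi\Big(\frac xw,wy\Big)-F\Big(\frac x{\kappa wy},\zeta\Big)\psi\Big(\kappa y,\frac x\kappa\Big).
\end{equation}
Attach parameters $w_1,\dots,w_k$ to the factors of $V^{\otimes k}$, and let $\Rc_i(w_i/w_{i+1})$ exchange $w_i$ and $w_{i+1}$. The substitution
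\begin{equation}\label{subst}
\varphi(x_1,\dots,x_k)=\psi\Big(\frac{x_1}{w_1},\frac{x_2}{\kappa w_2},\dots,\frac{x_k}{\kappa^{k-1}w_k}\Big)
\end{equation}
turns $\Rc_i(w_i/w_{i+1})$ into $\sigma_i(w_i^m/w_{i+1}^m)$. So $\Rc$ satisfies the braid relation.

\begin{lemma}\label{Rprop}
The matrix $\Rc(w)$ is holomorphic in $t\in\DD$ away from its poles in $w$. At $t=0$,
\begin{equation}\label{R0}
\Rc(w)\,e_i\otimes e_j=\frac{w^{\langle j-i\rangle}}{1-w^m}\,e_i\otimes e_j-\frac{\kappa^{\langle i-j\rangle}}{1-\zeta}\,e_j\otimes e_i.
\end{equation}
Moreover:
\begin{enumerate}
\item $\vartheta(w^m)\Rc(w)$ is holomorphic, and the residue of $\Rc$ at $w=1$ is a nonzero scalar.
\item $\Rc(w)$ commutes with $\sa\otimes\sa$ and $\sfb\otimes\sfb$, and $\ker\Rc(\kappa)=\Sym^2$.
\item For $t\ne0$, the matrix $R=P\Rc$ satisfies $R(\epsilon w)=\sa_1R(w)\sa_1^{-1}$ and $R(t^2w)=\kappa\,\sfb_1R(w)\sfb_1^{-1}$, where $\sa_1,\sfb_1$ act on the first factor.
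\end{enumerate}
\end{lemma}

\begin{proof}
Insert the series \eqref{kron} into \eqref{R}. Read off the component along $e_k\otimes e_l$ from the coefficient of $x^ky^l$, where $0\le l-k<m$. The $s$-th term depends on $t$ through the factor $t^{2s(s+l-k)}/(1-ap^s)$, with $a=w^m$ or $a=\zeta$. This factor is holomorphic at $t=0$, and it vanishes there unless $s=0$. The terms with $s=0$ give \eqref{R0}. Statements (1)--(3) follow by substitution in \eqref{R} and \eqref{R0}.
\end{proof}

\subsection{The algebras and their Hilbert series}

\begin{definition}[$S_t,L$]\label{defS}
Take generators $s_{i,n}$ of degree one, for $i\in\ZZ/m$ and $0\le n<N$. For $k\in\ZZ$, put
\[
s_{i,n+kN}=(-1)^{dk}\,t^{k(2n+(k-1)N)}s_{i+k,n},\qquad L_{ij}(w)=\sum_{n\equiv i-j\ (m)}s_{i,n}w^n.
\]
The algebra $S_t$ is defined by the relations
\begin{equation}\label{RLL}
\Rc(w_1/w_2)\,\big(L(w_1)\otimes L(w_2)\big)=\big(L(w_2)\otimes L(w_1)\big)\,\Rc(w_1/w_2),
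\end{equation}
where $(L\otimes L')_{ik,jl}=L_{ij}L'_{kl}$.
\end{definition}

For $t\ne0$, the matrix $L$ is the general holomorphic matrix with
\begin{equation}\label{quasi}
L(\epsilon w)=\sa L(w)\sa^{-1},\qquad L(t^2w)=(-1)^dw^{-N}\,\sfb L(w)\sfb^{-1}.
\end{equation}
At $t=0$, only the modes $0\le n\le N$ survive, and $s_{i,N}=(-1)^ds_{i+1,0}$. For each $k$, the degree $k$ parts $(S_t)_k$ are the fibers of a coherent sheaf on $\DD$.

The first step of the next proof is the usual argument with tensor products of vector representations, as in \cite{EK}.

\begin{proposition}\label{lower}
For all $t\in\DD$ and all $k$, we have $\dim(S_t)_k\ge\binom{mN+k-1}{k}$.
\end{proposition}

\begin{proof}
By semicontinuity we may assume that $t\ne0$. Let $\Gamma$ be the algebra of meromorphic functions $\gamma\colon\CC^\times\to\End V$ with $\gamma(\epsilon w)=\sa\gamma(w)\sa^{-1}$ and $\gamma(t^2w)=\sfb\gamma(w)\sfb^{-1}$. Its holomorphic elements are constant, hence scalar. Let $H\subset\Gamma$ consist of those $\gamma$ for which $\vartheta(w^m)^d\gamma$ is holomorphic. Then $\dim H=mN$. The dual of $(S_t)_k$ is the space of $\Phi\in H^{\otimes k}$ such that, for all $i$,
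\begin{equation}\label{sol}
\Rc_i(w_i/w_{i+1})\,\Phi(\dots,w_i,w_{i+1},\dots)=\Phi(\dots,w_{i+1},w_i,\dots)\,\Rc_i(w_i/w_{i+1}).
\end{equation}

In this proof we let $\kappa$ vary. The matrix $(\zeta-1)\Rc$ is holomorphic in $\kappa$ near the unit circle, and it equals $P+O(h)$ for $\kappa=e^h$. By semicontinuity again, it suffices to show that each symmetric tensor in $H^{\otimes k}$ is the constant term of a solution of \eqref{sol} in $H^{\otimes k}[[h]]$.

\smallbreak
\emph{Step 1: the same statement holds with $\Gamma$ in place of $H$.}
Products of solutions are solutions. The algebra of symmetric tensors in $\Gamma^{\otimes k}$ is generated by the elements $\sum_i1\otimes\dots\otimes\gamma(w_i)\otimes\dots\otimes1$. So it suffices to obtain these for $\gamma$ in a spanning set of $\Gamma$. For scalar-valued $\gamma$ they are themselves solutions.

By Lemma \ref{Rprop},
\[
\widetilde R(w):=(\zeta-1)\frac{\vartheta(\kappa w^m)}{\vartheta(w^m)}R(w)=1+h\varrho(w)+\cdots\ \in\ (\Gamma\otimes\End V)[[h]].
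\]
The function $\varrho$ has simple poles at $w^m\in p^\ZZ$ and no others. Its residue at $w=1$ is a nonzero multiple of $mP-1$. For any $v\in\CC^\times$, view $\widetilde R(w/v)$ as a matrix with entries in the second factor $\End V$. It satisfies \eqref{RLL} by the braid relation. Hence applying a linear form on that factor to
\[
h^{-1}\big(\widetilde R(w_1/v)\otimes\dots\otimes\widetilde R(w_k/v)-1\big)
\]
gives a solution, and its derivatives in $v$ are solutions too. The resulting functions $\gamma$ realize every traceless principal part. Together with the scalar-valued functions, they span $\Gamma$.

\smallbreak
\emph{Step 2: removing the extra poles.}
Let $\Phi=\sum h^j\Phi_j$ be a solution with $\Phi_0,\dots,\Phi_{j-1}\in H^{\otimes k}$, where $j\geq1$. Let $\tau_i$ be the $i$-th transposition of $\Gamma^{\otimes k}$. The coefficient of $h^j$ in \eqref{sol} expresses $\Phi_j-\tau_i\Phi_j$ through the earlier terms and functions of $w_i/w_{i+1}$. The latter have no poles along the divisors $w_a=\text{const}$. So $\Phi_j-\tau_i\Phi_j\in H^{\otimes k}$, and $\Phi_j$ is congruent to its symmetrization modulo $H^{\otimes k}$. Subtract $h^j$ times a solution whose constant term is that symmetrization. Repeating this for $j=1,2,\dots$ gives the required solution.
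\end{proof}

\begin{proposition}\label{trig}
Filter $S_0$ by giving $s_{i,n}$ the weight $n(N-n)$. Then $\operatorname{gr}S_0$ is a skew polynomial ring on the $mN$ generators. So $S_0$ is a domain of global dimension at most $mN$, and its Hilbert series is that of a polynomial ring.
\end{proposition}

\begin{proof}
Put $w=w_1/w_2$. By \eqref{R0}, the relations of $S_0$ are
\begin{multline*}
\frac{w^{\langle i-k\rangle}}{1-w^m}L_{kj}(w_1)L_{il}(w_2)-\frac{\kappa^{\langle i-k\rangle}}{1-\zeta}L_{ij}(w_1)L_{kl}(w_2)\\
=\frac{w^{\langle l-j\rangle}}{1-w^m}L_{kj}(w_2)L_{il}(w_1)-\frac{\kappa^{\langle j-l\rangle}}{1-\zeta}L_{kl}(w_2)L_{ij}(w_1).
\end{multline*}
Let $0\le a\le b<N$, $j=i-a$ and $l=k-b$. Expand $1/(1-w^m)$ in nonnegative powers of $w$, and take the coefficient of $w_1^aw_2^b$. The power $w^0$ occurs on the left only if $i=k$, and on the right only if $j=l$. In either case it changes the neighboring coefficient $-1/(1-\zeta)$ to $-\zeta/(1-\zeta)$.

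So $s_{i,a}s_{k,b}$ equals a power of $\kappa$ times $s_{k,b}s_{i,a}$, plus products of modes $a-e$ and $b+e$ with $e>0$. These products have smaller weight, by concavity. Thus $\operatorname{gr}S_0$ is a quotient of a skew polynomial ring, and it equals that ring by Proposition \ref{lower}.
\end{proof}

Taking $a=0$ in this proof shows that the $s_{i,0}$ are normal in $S_0$ and commute with each other.

\section{Central elements of $S_t$}

\begin{notation}[$\DD',L^{(k)},\Sigma_k$]
We start with $\DD'=\DD$ and shrink it finitely many times. Each time we impose finitely many maximal rank conditions on holomorphic matrices, all satisfied at $t=0$. So $0\in\DD'$ and $\DD\setminus\DD'$ is discrete. To begin with, we require equality in Proposition \ref{lower} for $k\le\ell+1$. Put
\[
L^{(k)}(w)=L(w)\otimes L(w/\kappa)\otimes\dots\otimes L(w/\kappa^{k-1}),\qquad
\Sigma_k(v)=\Rc_k(\kappa^{k-1}v)\cdots\Rc_2(\kappa v)\Rc_1(v).
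\]
\end{notation}

By Lemma \ref{Rprop}(2), $L^{(k)}$ preserves the tensors that are symmetric in any given pair of adjacent positions. By the braid relation, $\Sigma_k$ sends tensors symmetric in the positions $i+1,i+2$ to tensors symmetric in the positions $i,i+1$. Also
\begin{equation}\label{inter}
\Sigma_k(v)\big(L(vw)\otimes L^{(k)}(w)\big)=\big(L^{(k)}(w)\otimes L(vw)\big)\Sigma_k(v).
\end{equation}

\subsection{The quantum determinant}
The matrix $L^{(m)}(w)$ acts on the quotient $\bigwedge^mV$ by an element $\Delta$. The map $\Sigma_m(v)$ induces a map $V\otimes\bigwedge^mV\to\bigwedge^mV\otimes V$, that is, an endomorphism of $V$. This endomorphism commutes with $\sa$ and $\sfb$, and it is invertible for general $v$. So it is a nonzero scalar, and $\Delta$ is central by \eqref{inter}.

By \eqref{quasi}, $\Delta$ is a function of $z=w^m$, and
\begin{equation}\label{Dquasi}
\Delta(pz)=(-1)^N\zeta^{N(m-1)/2}z^{-N}\Delta(z).
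\end{equation}
So $\Delta$ is determined by the coefficients $g_0,\dots,g_{N-1}$ of $1,z,\dots,z^{N-1}$. These have degree $m$. At $t=0$, it is a polynomial of degree at most $N$ whose top coefficient is a fixed nonzero multiple of $g_0$.

\subsection{The Frobenius matrix}
For $\psi\in\Sym^\ell$, put
\[
(\pi\psi)(x)=\psi(x,\zeta x,\dots,\zeta^{\ell-1}x).
\]
This is a function of $x^\ell$. It lies in the analog of $V$ for the parameter $t^\ell$, which we identify with $V$ through the basis $\sum_{n\equiv i}t^{\ell n^2}x^{\ell n}$. Then $\pi\sa^{\otimes\ell}=\sa^\ell\pi$ and $\pi\sfb^{\otimes\ell}=\sfb\pi$.

If $n_1+\dots+n_\ell=\ell n$, then $\sum n_a^2\ge\ell n^2$, with equality only when all $n_a=n$. So $\pi\colon\Sym^\ell\to V$ is holomorphic at $t=0$, where it extracts the coefficients of the tensors $e_i^{\otimes\ell}$. We shrink $\DD'$ so that $\pi$ and $\pi\otimes1\colon\Sym^{\ell+1}\to V\otimes V$ are surjective.

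\begin{lemma}\label{wheel}
After shrinking $\DD'$, the following hold.
\begin{enumerate}
\item $\Sigma_{\ell-1}(\kappa)$ maps $V\otimes\Sym^{\ell-1}$ onto $\ker\pi\subset\Sym^\ell$.
\item On $V\otimes\Sym^\ell$, the map $(\pi\otimes1)\Sigma_\ell(v)$ is a nonzero multiple of $P(1\otimes\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\neq 0$, and use \eqref{subst} to write $\Sigma_k$ as a product of the $\sigma_i$. For any meromorphic $\varphi(y;x_1,\dots,x_k)$ that is symmetric in the $x_j$, we claim that
\begin{multline}\label{fused}
(-1)^k(\Sigma_k(v)\varphi)(x_1,\dots,x_k,y)=\prod_jF(x_j/y,\zeta)\;\varphi(y;x_1,\dots,x_k)\\
-\sum_iF(x_i/y,\zeta^{k-1}v^m)\prod_{j\ne i}F(x_j/x_i,\zeta)\;\varphi(x_i;y,x_1,\dots,\widehat{x_i},\dots,x_k).
\end{multline}
Indeed, expand the product of the $\sigma_i$. Exactly one term has $y$ as the first argument of $\varphi$, and exactly one has $x_k$ there. Their coefficients are as stated. The other coefficients follow because the result is symmetric in the $x_j$.

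(1) Take $k=\ell-1$ and $v=\kappa$, and write $x_\ell=y$. Since $-F(x_i/y,\zeta^{-1})=F(y/x_i,\zeta)$, the right side of \eqref{fused} becomes
\[
\sum_{i=1}^\ell\prod_{j\ne i}F(x_j/x_i,\zeta)\,\varphi(x_i;\dots).
\]
This is symmetric. At $(x,\zeta x,\dots,\zeta^{\ell-1}x)$, every term has a factor $F(\zeta^{-1},\zeta)=0$. So the image lies in $\ker\pi$, and by continuity this also holds at $t=0$.

It remains to prove equality at $t=0$. There all maps preserve the multiset of indices of a basis tensor, and $\ker\pi$ has one basis vector for each nonconstant multiset. Order such a multiset as $(b_1,\dots,b_e,a,\dots,a)$, with $1\le e<\ell$ and all $b_j\ne a$. Apply $\Sigma_{\ell-1}(\kappa)$ to $e_a$ tensored with the symmetrization of the remaining indices, and use \eqref{R0} to compute the coefficient of this ordered word. The first $e$ steps are forced to be transpositions, and the later steps involve only the index $a$. So the coefficient is a nonzero multiple of
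\[
\prod_{j=e+1}^{\ell-1}\Big(\frac1{1-\zeta^j}-\frac1{1-\zeta}\Big)\ne0.
\]

(2) Take $k=\ell$ and $x_j=\zeta^jx$ in \eqref{fused}. The sum over $i$ vanishes, and the first product telescopes to $\big(\prod_{j\geq1}(1-p^j)^2/\vartheta(\zeta)\big)^\ell$. The shifts by powers of $\kappa$ in \eqref{subst} have no effect, because $\kappa^\ell=1$ and $\pi\psi$ is a function of $x^\ell$. The case $t=0$ follows by continuity.
\end{proof}

By \eqref{inter} and Lemma \ref{wheel}(1), $L^{(\ell)}(w)$ preserves $\ker\pi$. So there is a unique $m\times m$ matrix $\cL(w)$ over $(S_t)_\ell$ with $\pi L^{(\ell)}(w)=\cL(w)\pi$ on $\Sym^\ell$.

\begin{proposition}\label{frob}
The entries of $\cL$ are central. As a function of $W=w^\ell$, the matrix $\cL$ has the form given for $L$ in Definition \ref{defS}, with $t^\ell$ in place of $t$ and certain elements $f_{i,n}$ in place of the $s_{i,n}$. At $t=0$, the element $f_{i,n}$ equals $s_{i,n}^\ell$ plus terms of smaller weight.
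\end{proposition}

\begin{proof}
Centrality follows from \eqref{inter} and Lemma \ref{wheel}(2).

On $\Sym^{\ell+1}$ we have $\pi\otimes1=P(1\otimes\pi)$. Apply this surjection to the identity
\[
L^{(\ell)}(w)\otimes L(w)=L^{(\ell+1)}(w)=L(w)\otimes L^{(\ell)}(w/\kappa).
\]
It follows that the entries of $\cL(w)-\cL(w/\kappa)$ annihilate the entries of $L(w)$. The algebra of germs at $t=0$ is flat over $\CC\{t\}$ with special fiber $S_0$, so it is a domain. Hence $\cL(w)=\cL(w/\kappa)$ near $t=0$, and on all of $\DD'$ by analytic continuation. So $\cL$ is a function of $W$.

Since $\ell$ is odd and prime to $m$, \eqref{quasi} and the equivariance of $\pi$ show that $\cL$ satisfies \eqref{quasi} for $(t^\ell,W)$. At $t=0$ we have $\cL_{ij}=L_{ij}(w)L_{ij}(w/\kappa)\cdots L_{ij}(w/\kappa^{\ell-1})$, and the last claim follows from the concavity of the weight.
\end{proof}

\begin{proposition}\label{free}
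After shrinking $\DD'$, the following hold for $t\in\DD'$. The $mN$ elements $f_{i,n}$ generate a polynomial ring $Z^{\rm Fr}$. The algebra $S_t$ is a free $Z^{\rm Fr}$-module on the ordered monomials in the $s_{i,n}$ with exponents less than $\ell$. It is a Noetherian Artin--Schelter regular domain with normal center.
\end{proposition}

\begin{proof}
Put $e=mN(\ell-1)$ and $\overline S_t=S_t/(f_{i,n})$. By Propositions \ref{trig} and \ref{frob}, the stated monomials span $\overline S_0$. Shrink $\DD'$ so that they span $\overline S_t$ in degrees $\le e+1$. Then $\overline S_t$ vanishes above degree $e$, and the monomials generate $S_t$ over $Z^{\rm Fr}$. Any relation among them or among the $f_{i,n}$ would contradict Proposition \ref{lower}.

The $f_{i,n}$ form a central regular sequence. By change of rings, $\Tor^{S_t}_j(\CC,\CC)$ therefore lives in degrees $\le j\max(e,\ell)$. So the vanishing of $\Tor_{mN+1}^{S_t}(\CC,\CC)$ amounts to finitely many rank conditions on the bar complex. They hold at $t=0$, and we impose them.

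Now $S_t$ is a connected graded Noetherian PI algebra of finite global dimension. By Stafford and Zhang \cite{SZ}, such an algebra is an Artin--Schelter regular domain and a maximal order.
\end{proof}

The set $\DD'$ is now fixed.

\section{Singularities of the varieties $Y_t$}

This section is purely commutative.

\begin{notation}[$\cX,\cY,\mathbb L$]
Regard the $f_{i,n}$ and $g_j$ as coordinates, so that $\cL$ and $\Delta$ are numerical functions. Let $\cX=\DD\times\CC^{mN}$ be the space of pairs $(t,\cL)$. Let $\cY\subset\cX\times\CC^N$ be defined by \eqref{norm}. Its fibers over $\DD$ are the $Y_t$, and $\cY^\circ=\bigcup_tY_t^\circ$ is open in it.

Put $\mathbb L_{ij}=W^{j-i}\cL_{ij}$ for $0\le i,j<m$. This matrix is conjugate to $\cL$ and is a function of $u=z^\ell$.
\end{notation}

Both sides of \eqref{norm} lie in the $N$-dimensional space of functions with $\theta(p^\ell u)=(-1)^Nu^{-N}\theta(u)$, or in its limit at $t=0$. The map $\Nm\colon\CC^N\to\CC^N$ is homogeneous of degree $\ell$ and has no nontrivial zero. So $\cY$ is a complete intersection, finite and flat of degree $\ell^N$ over $\cX$.

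For $t\ne0$, the quasi-periodicity identifies the matrices $\mathbb L$ with the morphisms $\mathcal E\to\mathcal E'$ between two fixed vector bundles of rank $m$ on $E_t/\langle\zeta\rangle=\CC^\times/p^{\ell\ZZ}$. The endomorphisms of $\mathcal E$ are the holomorphic elements of the algebra $\Gamma$ for $t^\ell$. So $\mathcal E$ is simple, and hence stable.

For $t=0$, the matrix $\mathbb L$ is a polynomial of degree at most $d$ in $u$. Its constant term is lower triangular with diagonal $(f_{i,0})$. Its top coefficient is upper triangular with diagonal $((-1)^df_{i+1,0})$.

\subsection{Local structure}

\begin{proposition}\label{local}
The following hold for all $t\in\DD$.
\begin{enumerate}
\item The singular locus of $Y_t^\circ$ has codimension at least $3$.
\item The points of a given type form a submanifold of $Y^\circ_t$. Its tangent spaces are spanned by local vector fields on $Y_t$ that are tangent to it.
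\item Near each point of $Y_t^\circ$, there is a vector field $\delta$ on $\cY$ with $\delta t=1$ whose integral curve through that point has constant type.
\item Every type \eqref{types} occurs in $Y_t^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $(t_0,\cL_0)\in\cX$ with $\det\cL_0\not\equiv0$, and with all $f_{i,0}\ne0$ if $t_0=0$. Choose representatives $u_1,\dots,u_r\in\CC^\times$ for the zeros of $\det\mathbb L_0$, with multiplicities $c_i$. For nearby $(t,\cL)$, the cokernel of $\mathbb L$ on a small disc about $u_i$ has dimension $c_i$. In a chosen basis, $u$ acts on it by a matrix $X_i$.

Put $G=\prod GL_{c_i}$. Letting the bases vary gives a map of germs
\[
\Psi\colon\cX\times G\longrightarrow\mathcal G:=\Big\{(t,X_1,\dots,X_r):\prod_i\det X_i=p^{\ell k}\Big\}.
\]
The constraint is Abel's relation for the zeros of $\det\mathbb L$. Here $k$ is a fixed integer, and the right side is $1$ if $t_0=0$.

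\smallbreak
\emph{The map $\Psi$ is a submersion.} It suffices to check this at fixed $t=t_0$. Let $M$ be the sum of the cokernels of $\mathbb L_0$ on the discs, a module of length $N$. The tangent space of $\prod\mathfrak{gl}_{c_i}$ modulo the $G$-orbit is $\Ext^1(M,M)$. The differential of $\Psi$ induces the composite
\[
\CC^{mN}\longrightarrow\Hom(\mathcal O^m,M)\longrightarrow\Ext^1(M,M),
\]
where the first map reduces a variation $\dot{\mathbb L}$ modulo the image of $\mathbb L_0$. The second map is onto, and the first is between spaces of the same dimension $mN$.

If $\dot{\mathbb L}$ is in the kernel of the first map, then $\mathbb L_0^{-1}\dot{\mathbb L}$ is holomorphic. For $t_0\ne0$ it is an endomorphism of $\mathcal E$, hence a scalar. For $t_0=0$ it is holomorphic on $\mathbb P^1$, hence constant, and it is both lower and upper triangular. Its $i$-th diagonal entry equals both $\dot f_{i,0}/f_{i,0}$ and $\dot f_{i+1,0}/f_{i+1,0}$, so it is again a scalar. Thus the composite has corank at most one. Since $\mathcal G$ is a smooth hypersurface relative to $t$, the claim follows.

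\smallbreak
(1)--(3) Let $y=(t_0,\cL_0,\Delta_0)\in\cY^\circ$ have type $\{(\lambda_i,\nu_i)\}$. Local coordinates on the space of functions $\Delta$ are given by the Weierstrass polynomials at the zeros of $\Delta_0$, subject to Abel's relation, together with one nonzero value. We write these polynomials in the local coordinate $u$. They are monic polynomials $Q_{i,a}$ of degrees $\nu_{i,a}$, for $a\in\ZZ/\ell$. There are analogous coordinates on the target of $\Nm$. In these coordinates, $\Nm$ multiplies the $Q_{i,a}$ for each fixed $i$, and it is \'etale in the remaining coordinate.

Hence $\cY\times G$ is locally the pullback under $\Psi$ of
\[
\mathcal M=\Big\{(t,X_i,Q_{i,a}):\ (t,X_i)\in\mathcal G,\ \ \prod_aQ_{i,a}(u)=\det(u-X_i)\text{ for all }i\Big\}.
\]
So it is locally the product of $\mathcal M$ and a manifold. Write $X_i=\xi_iX_i'$ with $\xi_i$ near $u_i$ and $\det X'_i=1$. This splits the germ of $\mathcal M$ as
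\[
B\times\prod_i\mathcal M_i,\qquad B=\Big\{(t,\xi):\prod\xi_i^{c_i}=p^{\ell k}\Big\}.
\]
Here $\mathcal M_i$ parametrizes elements $X'_i\in SL_{c_i}$ together with a factorization of the characteristic polynomial. The factor $B$ is smooth over $\DD$.

The space $\mathcal M_i$ is finite and flat over $SL_{c_i}$. It is smooth over the regular elements, because the characteristic polynomial is a submersion there. The non-regular elements have codimension at least $3$. This proves (1).

Near our point, the locus of constant type in $\mathcal M$ is the product of $B$ and the unipotent conjugacy classes of types $\lambda_i$. Consider the vector fields on $B$, the conjugation vector fields, and the vector fields on the manifold factor. They are tangent to the locus of constant type in $\cY\times G$ and span its tangent spaces. One of them satisfies $\delta t=1$. Restricting them to $\cY\times\{1\}$ and projecting to $\cY$ proves (2) and (3).

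\smallbreak
(4) Take $\mathbb L_0$ to be the scalar matrix with a zero of order $d$ at $u=1$. Its cokernel has Jordan type $(d^m)$. Given a type, choose distinct $\xi_i$ near $1$ with $\prod\xi_i^{c_i}=1$. Form the direct sum, over $j=1,\dots,m$, of the companion matrices of $\prod_i(u-\xi_i)^{\lambda_{i,j}}$. It has Jordan type $\lambda_i$ at $\xi_i$. As all $\xi_i\to1$, it tends to a unipotent matrix with at most $m$ blocks, and the closure of the class of that matrix contains the class $(d^m)$. Since $\Psi$ is open at fixed $t$, some $\cL$ has Smith exponents $\lambda_i$ at such points $\xi_i$.

Lift these zeros to the $z$-line with multiplicities $\nu_i$. The product of the lifts is an $\ell$-th root of unity. As $N$ is prime to $\ell$, we can multiply all lifts by one power of $\zeta$ so that their product is the one required by \eqref{Dquasi}. They are then the zeros of some $\Delta$, and \eqref{norm} holds after rescaling $\Delta$.
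\end{proof}

\subsection{Connected components of the strata}
For $t\ne0$, the substitutions
\begin{equation}\label{aut}
L(w)\mapsto\sa L(\beta w)\quad(\beta=e^{2\pi\sqrt{-1}/mN}),\qquad L(w)\mapsto w\,\sfb L(\beta w)\quad(\beta^N=t^2)
\end{equation}
preserve \eqref{RLL} and \eqref{quasi}. So they define automorphisms of $S_t$. They translate $\cL$ and $\Delta$ and multiply them by invertible factors. Hence they act on $Y_t^\circ$ and preserve types. The induced translations of $E_t$ generate its $N$-torsion subgroup.

\begin{proposition}\label{conn}
For $t\ne0$, the group generated by \eqref{aut} acts transitively on the connected components of the locus of any given type in $Y_t^\circ$.
\end{proposition}

\begin{proof}
Fix a starting point in each cyclic sequence $\nu_i$. The divisor of $\Delta$ has the form $\sum_{i,a}\nu_{i,a}[\zeta^ax_i]$. The admissible tuples $x=(x_i)\in E_t^r$ form a translation-invariant open subset of a coset of the subgroup $\{\prod x_i^{c_i}=1\}$. Let $c=\gcd(c_i)$. The components of the coset are distinguished by the value of $\prod x_i^{c_i/c}$, which ranges over a coset of the $c$-torsion. Translating all $x_i$ by an $N$-torsion point $b$ multiplies this value by $b^{N/c}$. So the components are permuted transitively.

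It remains to show that the points of $Y_t^\circ$ of the given type that arise from one component form a connected set. For $x$ in that component, let $M_x$ be the torsion sheaf on $E_t/\langle\zeta\rangle$ of Jordan type $\lambda_i$ at the image of $x_i$. Consider the pairs consisting of $x$ and a surjection $\mathcal E'\to M_x$ with stable kernel. They form a Zariski open subset of a vector bundle over an irreducible base, hence a connected variety.

The kernel has the same rank and determinant as $\mathcal E$, so it is isomorphic to $\mathcal E$ by Atiyah's classification \cite{At}. Each pair therefore determines $\cL$ and $\Delta$ up to scalars, and every point in question arises in this way. Since $\ell$ and $m$ are coprime, the scalars compatible with \eqref{norm} form a single orbit of the $\CC^\times$-action $(\cL,\Delta)\mapsto(a^\ell\cL,a^m\Delta)$. This proves connectedness.
\end{proof}

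\section{On the representation theory of the algebras $S_t$}

\subsection{The center and the irreducible representations of maximum dimension}

\begin{theorem}\label{center}
Let $0\ne t\in\DD'$. Then \eqref{norm} holds in $S_t$, and $Z(S_t)=\CC[Y_t]$. The Azumaya locus of $S_t$ is the smooth locus of $Y_t$, and the PI degree of $S_t$ is $\ell^{N(m-1)/2}$.
\end{theorem}

\begin{proof}
\emph{Step 1: $Y_t$ is smooth in codimension two.}
The diagonal matrices $\cL$ form a subspace of dimension $N$. The diagonal entries of such a matrix are translates of each other up to invertible factors. So the cone $\{\det\cL\equiv0\}$ meets this subspace only in $0$, and it has codimension at least $N$. For $N\ge3$, the claim now follows from Proposition \ref{local}(1).

For $N=2$, expand $\cL$ in the matrices $1,\sa,\sfb,\sa\sfb$. This gives $\det\cL=\sum_{a=0}^3\pm y_a^2\theta_a^2$, where the $y_a$ are linear coordinates and the four functions $\theta_a^2$ are pairwise non-proportional. So $\det$ is a submersion at the nonzero points of the cone, and $Y_t$ is smooth over them.

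In particular, $Y_t$ is normal. It is a cone, hence connected, so $C:=\CC[Y_t]$ is a domain.

\smallbreak
\emph{Step 2: the relation \eqref{norm}.}
Take a simple $S_t$-module and a point $w$ at which $\Nm\Delta$ acts by a nonzero scalar. Expanding $\Delta$ along the last tensor factor gives a left inverse of each $L(\kappa^aw)$ on this finite-dimensional module. So $L^{(\ell)}(w)$ is invertible, and so is its subquotient $\cL(w)$. Thus, at each point of $\operatorname{maxSpec}Z(S_t)$, the zeros of $\det\cL$ are zeros of $\Nm\Delta$.

Both are theta functions of the same kind, and $\det\cL$ generically has simple zeros by Proposition \ref{local}(4). Hence $\Nm\Delta=c\det\cL$ for a rational function $c$ of degree $0$ on the center. This function is regular outside $\{\det\cL\equiv0\}$, which has codimension $\ge2$. By normality $c\in Z(S_t)_0=\CC$. The one-dimensional representation $L=\vartheta(z)^d\cdot\mathrm{id}$ shows that $c=1$.

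So $S_t$ is a $C$-algebra. By Proposition \ref{free}, it is a maximal Cohen--Macaulay $C$-module of rank $\ell^{N(m-1)}$.

\smallbreak
\emph{Step 3: the trace form is perfect.}
The trace of left multiplication defines a degree zero map $S_t\to\Hom_C(S_t,C)$. It is injective, because $S_t$ is a domain of characteristic zero. Over $Z^{\rm Fr}$, the ring $C$ is a complete intersection of $N$ equations of degree $m\ell$ in $N$ variables of degree $m$. So $\Hom_{Z^{\rm Fr}}(C,Z^{\rm Fr})\cong C(e)$ with $e=mN(\ell-1)$, and
\[
\Hom_C(S_t,C)\cong\Hom_{Z^{\rm Fr}}(S_t,Z^{\rm Fr})(-e).
\]
The degrees of the basis in Proposition \ref{free} are symmetric under $k\mapsto e-k$. Thus this module has the same Hilbert series as $S_t$, and the map is bijective.

\smallbreak
\emph{Step 4.}
Over the smooth locus of $Y_t$, the algebra $S_t$ is locally free with a perfect trace form, so it is separable. Its center is a finite \'etale cover of that locus, and the cover is connected because $S_t$ is a domain. Complete intersection local rings of dimension $\ge3$ are pure \cite[X, 3.4]{SGA}. So the cover extends to an \'etale cover of the contractible space $Y_t$, and it is trivial.

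Therefore $S_t$ is Azumaya over the smooth locus, and $Z(S_t)=C$ by normality. Conversely, the center is regular at every Azumaya point, because $S_t$ has finite global dimension.
\end{proof}

\subsection{Blocks with nonzero quantum determinant}\label{sblocks}
By continuity, \eqref{norm} also holds in $S_0$. By Proposition \ref{free}, the algebras $S_t$ therefore define a coherent sheaf of algebras $\cA$ on the part of $\cY^\circ$ over $\DD'$. It is maximal Cohen--Macaulay, and its restriction to $Y_t^\circ$ is the analytification of $S_t$.

\begin{lemma}\label{adm}
The sheaf $\cA$ is Azumaya on the smooth locus. Hence the stalks of $\cA$ and of each $\cA|_{Y_t^\circ}$ are admissible orders without ramified primes.
\end{lemma}

\begin{proof}
By Proposition \ref{local}(1) and (3), $\cY^\circ$ is locally a product over $\DD$, and it and its fibers are smooth in codimension two. They are complete intersections, so they are normal.

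On the smooth locus $\cA$ is locally free, and the discriminant of its trace form is locally a holomorphic function. By Theorem \ref{center}, this function has no zeros with $t\ne0$. It does not vanish identically on any component of $\{t=0\}$, because $S_0$ is a domain of characteristic zero. So it has no zeros, and $\cA$ is separable. Its center has rank one, since this is true for $t\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(1)]
Every type occurs by Proposition \ref{local}(4). Fix a type.

Let $0\ne t\in\DD'$. By Lemma \ref{adm}, every vector field on $Y_t^\circ$ is logarithmic. Theorem \ref{flow} and Proposition \ref{local}(2) show that the isomorphism class of $\widehat S_{t,y}$ is locally constant on the locus of our type. By Proposition \ref{conn} it is constant there. Call this class $B(t)$.

Now take any $t_0\in\DD'$, possibly $0$, and any $y_0\in Y_{t_0}^\circ$ of our type. Apply Theorem \ref{flow} to $\cA$ and the vector field of Proposition \ref{local}(3). For each $t_1$ near $t_0$, we obtain a point $y_1\in Y_{t_1}^\circ$ of the same type and an isomorphism $\cA_{y_0}\cong\cA_{y_1}$ that sends $t-t_0$ to $t-t_1$. Dividing by these elements and completing gives $\widehat S_{t_0,y_0}\cong\widehat S_{t_1,y_1}$.

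So $B(t)$ is locally constant on the connected set $\DD'\setminus\{0\}$, and its value is also the class of $\widehat S_{0,y_0}$ for every $y_0\in Y_0^\circ$ of our type. All these isomorphisms preserve the maximal ideals of the centers. This gives the statement on the finite-dimensional quotients.
\end{proof}

\subsection{Comparison with $U_q(\mathfrak{sl}_m)$}\label{sqg}
Let $d=1$. We index rows and columns by $0,\dots,m-1$. Rational exponents of $q$ with denominator dividing $2m$ are read modulo $\ell$, so that $q^{2/m}=\kappa$.

Let $\mathsf P$ be the weight lattice of $\mathfrak{sl}_m$. We realize it in the sum zero hyperplane of $\mathbb Q^m$, where it is spanned by the projections $\varepsilon_i$ of the standard basis vectors. Put
\[
\rho(e_i\otimes e_j)=q^{\delta_{ij}}e_j\otimes e_i+(q-q^{-1})\,\delta_{i<j}\,e_i\otimes e_j.
\]
We use the standard matrix generators of $U$ \cite{Ji,FRT,DK}. These are the entries of a lower triangular matrix $T^-$ and an upper triangular matrix $T^+$ that satisfy
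\begin{equation}\label{FRT}
\rho\,(T^\pm\otimes T^\pm)=(T^\pm\otimes T^\pm)\rho,\qquad\rho\,(T^-\otimes T^+)=(T^+\otimes T^-)\rho.
\end{equation}
Here $T^\mp_{ii}=K_{\pm\varepsilon_i}$ and $K_\mu T^\pm_{ij}=q^{\mu_j-\mu_i}T^\pm_{ij}K_\mu$. The ordered monomials in the off-diagonal entries form a basis of $U$ over the group algebra of the $K_\mu$, $\mu\in\mathsf P$.

Let $\mathcal T^\pm$ be the matrices of $\ell$-th powers of the entries of $T^\pm$. They are central. The element of $SL_m$ attached to a central character is the value of $(\mathcal T^+)^{-1}\mathcal T^-$.

\begin{proof}[Proof of Theorem \ref{t3}(2)]
By part (1) we may take $t=0$. Let $S^\circ$ be the localization of $S_0$ at the elements $s_{i,0}$. Its center is $\CC[Y_0^\circ]$, by Lemma \ref{adm}.

\smallbreak
\emph{Step 1: the relations of $S_0$.}
The matrix $(w^{j-i}L_{ij}(w))$ equals $L^--zL^+$, where $L^-$ is lower triangular, $L^+$ is upper triangular, and
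\[
L^-_{ii}=s_{i,0},\qquad L^+_{ii}=s_{i+1,0}.
\]
Define $\omega_0,\dots,\omega_{m-1}\in\frac1{2m}\mathsf P$ by
\[
(\omega_i)_i=0,\qquad(\omega_i)_j=\frac{\langle i-j\rangle}m-\frac12\quad(j\ne i).
\]
Then $(\omega_i)_j=-(\omega_j)_i$. Let $\mathcal F$ be the diagonal operator with eigenvalue $q^{-(\omega_i)_j}$ on $e_i\otimes e_j$, and put $\rho'=\mathcal F\rho\mathcal F^{-1}$. The same change of gauge turns \eqref{R0} into a scalar multiple of $\rho'-(z_1/z_2)\rho'^{-1}$. Since $\rho'-\rho'^{-1}=q-q^{-1}$, the relations \eqref{RLL} follow from the relations \eqref{FRT} for $(\rho',L^\pm)$.

\smallbreak
\emph{Step 2: a homomorphism.}
Let $U'$ be obtained from $U$ by enlarging $\mathsf P$ to $\frac1{2m}\mathsf P$, and let $c$ be a central variable. We use a Cartan twist in the sense of Reshetikhin \cite{Re}, and set
\begin{equation}\label{twist}
L^\pm_{ij}\longmapsto c\,K_{\omega_i}T^\pm_{ij}K_{\omega_j}\in U'[c^{\pm1}].
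\end{equation}
For any choice of signs, this sends $L_{ij}L_{kl}$ to
\[
c^2\,K_{\omega_i+\omega_k}\;q^{-(\omega_i)_k}\,T_{ij}T_{kl}\,q^{(\omega_j)_l}\;K_{\omega_j+\omega_l}.
\]
The outer factors are symmetric in the two tensor positions, so they commute with $\rho'$. Hence the images satisfy \eqref{FRT} for $\rho'$. Moreover $2\omega_i-\varepsilon_i=2\omega_{i+1}+\varepsilon_{i+1}$, so $L^+_{ii}$ and $L^-_{i+1,i+1}$ have the same image. Thus \eqref{twist} defines a homomorphism $S^\circ\to U'[c^{\pm1}]$.

\smallbreak
\emph{Step 3: it is a central \'etale base change.}
Let $\Lambda$ be the group of monomials $c^kK_\mu$ in $U'[c^{\pm1}]$. Its subgroup $\Lambda^\ell$ of $\ell$-th powers is central. Let $\Lambda_0\subset\Lambda$ be generated by the images of the $s_{i,0}$. Since $s_{i,0}s_{i+1,0}^{-1}\mapsto K_{2\varepsilon_i}$, the index of $\Lambda_0$ is $(4m)^{m-1}$. This is prime to $\ell$, so
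\[
\CC[\Lambda]=\CC[\Lambda_0]\otimes_{\CC[\Lambda_0^\ell]}\CC[\Lambda^\ell].
\]
Comparing the monomial basis from Proposition \ref{trig} with that of $U'$ gives
\[
U'[c^{\pm1}]\cong S^\circ\otimes_{\CC[\Lambda_0^\ell]}\CC[\Lambda^\ell].
\]
So $U'[c^{\pm1}]$ is obtained from $S^\circ$ by a finite \'etale surjective base change of a central subalgebra. The same argument, with the index $(2m)^{m-1}$, shows that it is obtained from $U[c^{\pm1}]$ in this way too.

Such a base change preserves completions at central maximal ideals. Therefore $S^\circ$ and $U[c^{\pm1}]$ have the same completions, and those of the latter are the algebras $\widehat U_\chi[[x]]$.

Finally, \eqref{twist} sends $\mathbb L$ to $c^\ell\mathcal K(\mathcal T^--u\mathcal T^+)\mathcal K$, where $\mathcal K=\operatorname{diag}(K_{\omega_i}^\ell)$. So the $\lambda_i$ are the Jordan types of $(\mathcal T^+)^{-1}\mathcal T^-$.
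\end{proof}

\begin{thebibliography}{FIOS}

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957).

\bibitem[BK]{BK} M. Barr and M.-A. Knus, \emph{Extensions of derivations}, Proc. Amer. Math. Soc. \textbf{28} (1971).

\bibitem[Be]{Be} A. A. Belavin, \emph{Dynamical symmetry of integrable quantum systems}, Nuclear Phys. B \textbf{180} (1981).

\bibitem[BJ]{BJ} A. Belavin and M. Jimbo, \emph{Central elements of the elliptic Yang--Baxter algebra at roots of unity}, arXiv:hep-th/0208224.

\bibitem[BG]{BG} K. A. Brown and I. Gordon, \emph{Poisson orders, symplectic reflection algebras and representation theory}, J. Reine Angew. Math. \textbf{559} (2003).

\bibitem[Ch]{Ch} I. V. Cherednik, \emph{Some finite-dimensional representations of generalized Sklyanin algebras}, Funct. Anal. Appl. \textbf{19} (1985).

\bibitem[CKS]{CKS} A. Chirvasitu, R. Kanda and S. P. Smith, \emph{Elliptic R-matrices and Feigin and Odesskii's elliptic algebras}, Selecta Math. \textbf{29} (2023).

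\bibitem[DK]{DK} C. De Concini and V. G. Kac, \emph{Representations of quantum groups at roots of 1}, Progr. Math. \textbf{92}, Birkh\"auser, 1990.

\bibitem[DKP]{DKP} C. De Concini, V. G. Kac and C. Procesi, \emph{Quantum coadjoint action}, J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem[EK]{EK} P. Etingof and D. Kazhdan, \emph{Quantization of Lie bialgebras, III}, Selecta Math. \textbf{4} (1998).

\bibitem[FIOS]{FIOS} E. Faber, C. Ingalls, S. Okawa and M. Satriano, \emph{On stacky surfaces and noncommutative surfaces}, arXiv:2206.13359.

\bibitem[FRT]{FRT} L. D. Faddeev, N. Yu. Reshetikhin and L. A. Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. \textbf{1} (1990).

\bibitem[FP]{FP} G. Felder and V. Pasquier, \emph{A simple construction of elliptic R-matrices}, Lett. Math. Phys. \textbf{32} (1994).

\bibitem[Gr]{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

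\bibitem[Ji]{Ji} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986).

\bibitem[RV]{RV} I. Reiten and M. Van den Bergh, \emph{Two-dimensional tame and maximal orders of finite representation type}, Mem. Amer. Math. Soc. \textbf{80} (1989), no. 408.

\bibitem[Re]{Re} N. Reshetikhin, \emph{Multiparameter quantum groups and twisted quasitriangular Hopf algebras}, Lett. Math. Phys. \textbf{20} (1990).

\bibitem[Sc]{Sc} M. Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971).

\bibitem[SU]{SU} Y. Shibukawa and K. Ueno, \emph{Completely $\ZZ$ symmetric R matrix}, Lett. Math. Phys. \textbf{25} (1992).

\bibitem[Sk]{Sk} E. K. Sklyanin, \emph{Some algebraic structures connected with the Yang--Baxter equation}, Funct. Anal. Appl. \textbf{16} (1982) and \textbf{17} (1983).

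\bibitem[SS]{SS} S. P. Smith and J. T. Stafford, \emph{Regularity of the four dimensional Sklyanin algebra}, Compositio Math. \textbf{83} (1992).

\bibitem[ST]{ST} S. P. Smith and J. Tate, \emph{The center of the 3-dimensional and 4-dimensional Sklyanin algebras}, K-Theory \textbf{8} (1994).

\bibitem[SV]{SV} J. T. Stafford and M. Van den Bergh, \emph{Noncommutative resolutions and rational singularities}, Michigan Math. J. \textbf{57} (2008).

\bibitem[SZ]{SZ} J. T. Stafford and J. J. Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra \textbf{168} (1994).

\bibitem[T1]{T1} T. Tanisaki, \emph{Quantized flag manifolds and non-restricted modules over quantum groups at roots of unity}, arXiv:2109.03319.

\bibitem[T2]{T2} T. Tanisaki, \emph{The Koszul complex and a certain induced module for a quantum group}, arXiv:2212.12625.

\bibitem[Ta]{Ta} V. Tarasov, \emph{Cyclic monodromy matrices for $sl(n)$ trigonometric R-matrices}, Comm. Math. Phys. \textbf{158} (1993).

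\bibitem[WWY]{WWY} C. Walton, X. Wang and M. Yakimov, \emph{Poisson geometry and representations of PI 4-dimensional Sklyanin algebras}, Selecta Math. \textbf{27} (2021).

\bibitem[YBS]{YBS} W.-L. Yang, A. Belavin and R. Sasaki, \emph{Central elements of the elliptic $Z_n$ monodromy matrix algebra at roots of unity}, arXiv:hep-th/0404089.

\end{thebibliography}

\end{document}
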